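\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\db}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[KdV equation]{On Borel summable solutions of the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q53, 35C10, 40G10, 37K15}
\keywords{KdV equation, Borel summability, Weyl function.}

\begin{abstract}
We characterize the analytic initial profiles $q$ for which the (generally
divergent) power series in time solving the Korteweg-de Vries (KdV) equation is
Borel summable in a given direction. The condition is that the Borel transform
of the formal Weyl function of $q$ continue to three sectors with growth of
order $3/2$. If $q$ has finitely many poles in these sectors, this means exactly
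that $q(x)=O(x)$ and that the poles produce no monodromy. For a class of real
decaying profiles the sum is shown to be the true solution.
\end{abstract}
\maketitle

\section{Introduction}

Let $q$ be a complex valued function holomorphic near $x=0$, and consider the
initial value problem\footnote{The substitution $t\rightarrow-t$ gives the more
common form of the equation. Since time is complex below, the sign only fixes
the labeling of directions.}
\begin{equation}
\begin{cases}
\partial_{t}u=\partial_{x}^{3}u-6u\partial_{x}u,\\
u(x,0)=q(x)
\end{cases}
\label{KdV}
\end{equation}
for the Korteweg-de Vries (KdV) equation. It has exactly one formal solution,
\begin{equation}
\hat{u}=\sum_{n\geq0}u_{n}(x)t^{n},\qquad u_{0}=q,\qquad
(n+1)u_{n+1}=u_{n}^{\prime\prime\prime}-3\sum_{i+j=n}(u_{i}u_{j})^{\prime}.
\label{formal}
\end{equation}
It has been known since Kovalevskaya's work on the heat equation \cite{Kov} that
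series of this kind diverge as a rule. For KdV, \L ysik \cite{Lys04} proved that
$|u_{n}|\leq C^{n+1}n!^{2}$ and that the exponent $2$ cannot be lowered for a
multiple of $(1+x^{2})^{-1}$ (see also \cite{BH}). The exceptional profiles for
which the series converges were described by Domrin \cite{Dom} by means of a
local version of inverse scattering. For all other profiles one has to ask
whether the series still defines a function.

The appropriate notion is Borel summability (here $1/2$-summability, see
\cite{Bal}). We call $\hat{u}$ \emph{summable in the direction} $\gamma$ if for
some $r,\varepsilon>0$ there is a function $u$, holomorphic on\footnote{The
sector lies on the Riemann surface of the logarithm.}
\begin{equation}
|x|<r,\qquad0<|t|<r,\qquad|\arg t-\gamma|<\pi+\varepsilon, \label{domain}
\end{equation}
such that on this set
\[
\Big|u(x,t)-\sum_{n<N}u_{n}(x)t^{n}\Big|\leq C^{N+1}N!^{2}|t|^{N},\qquad
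N=0,1,\dots
\]
Such a function is unique, solves (\ref{KdV}), and is recovered from $\hat{u}$
by a Borel and a Laplace transform. It is called the \emph{sum}.

For linear model equations the profiles with summable series are known. The heat
equation was settled in 1999 by Lutz-Miyake-Sch\"{a}fke \cite{LMS}, and
equations of higher order by Miyake \cite{Miy}. In particular, the series for
the Airy equation $\partial_{t}u=\partial_{x}^{3}u$ is summable in the direction
$\gamma$ iff $q$ continues holomorphically, with growth $\exp(C|x|^{3/2})$, to
sectors around the three rays of arguments
\begin{equation}
d_{j}=(\gamma+2\pi j)/3,\qquad j=0,1,2. \label{rays}
\end{equation}
Much less is known in the nonlinear case (see the survey \cite{Lys14}). \L ysik
\cite{Lys09} obtained a criterion for the Burgers equation, which the Cole-Hopf
substitution reduces to the heat equation. Costin-Tanveer \cite{CT} proved
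summability, for a wide class of equations, of expansions at large $x$ in a
sector where the data decay. General criteria such as those of Remy \cite{Rem}
are stated in terms of the summability of the traces
$\partial_{x}^{j}\hat{u}(0,t)$, rather than in terms of $q$. To our knowledge no
characterization of the profiles with summable series has been available for
KdV. We give one here.

Define differential polynomials in $q$ by
\begin{equation}
a_{0}=q,\qquad a_{n+1}=a_{n}^{\prime}-\sum_{i+j=n-1}a_{i}a_{j}, \label{an}
\end{equation}
and put
\begin{equation}
A(x,\alpha)=\sum_{n\geq0}a_{n}(x)\frac{\alpha^{n}}{n!},\qquad
A(\alpha)=A(0,\alpha). \label{A}
\end{equation}
The $a_{n}$ are the usual conserved densities of KdV, and the series converges
near the origin. Its sum is the Borel transform of the formal Weyl function of
$-\partial_{x}^{2}+q$, known in spectral theory as Simon's $A$-amplitude
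\cite{Sim}. We say that something holds \emph{near the ray} $d$ if, for some
$\varepsilon>0$, it holds in
\[
V_{d}(\varepsilon)=\{|x|<\varepsilon\}\cup\{|\arg x-d|<\varepsilon\}.
\]
The ray $d$ is called \emph{regular} if $A$ continues holomorphically near it
and satisfies there
\[
|A(\alpha)|\leq C\exp(C|\alpha|^{3/2}).
\]
Finally, a meromorphic $q$ is \emph{monodromy-free} (cf. \cite{DG}) if all
solutions of
\begin{equation}
y^{\prime\prime}=(q+k^{2})y \label{Schr}
\end{equation}
are meromorphic for every $k\in\mathbb{C}$.

\begin{theorem}[Main Theorem]\label{MainThm}
Let $q$ be holomorphic near $x=0$. The formal solution $\hat{u}$ of (\ref{KdV})
is summable in the direction $\gamma$ if and only if the three rays (\ref{rays})
are regular. In this case $q$ continues near each of these rays to a
monodromy-free meromorphic function.
\end{theorem}

Thus the KdV series with profile $q$ is summable exactly when the Airy series
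with profile $A$ is. If all rays are regular then
$|a_{n}(0)|\leq C^{n+1}n!^{1/3}$, which is the counterpart of the Gevrey
condition for convergence found in \cite{Dom}.

Theorem \ref{MainThm} allows infinitely many poles. When there are only finitely
many, $A$ can be eliminated from the criterion.

\begin{theorem}\label{explicit}
Suppose that $q$ continues meromorphically, with finitely many poles, near each
of the rays (\ref{rays}). Then $\hat{u}$ is summable in the direction $\gamma$
if and only if near each of these rays $q$ is monodromy-free and
\[
q(x)=O(x),\qquad x\rightarrow\infty.
\]
\end{theorem}

Compare this with the linear theory. The nonlinearity lowers the admissible
growth from $\exp(C|x|^{3/2})$ to $C|x|$, but it tolerates certain poles. For
$q=x^{2}$ or $q=\cos x$ the Airy series converges, while $\hat{u}$ is summable
in no direction. The same failure occurs for $q=e^{-x^{2}}$, and for
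$q=e^{-x^{3}}$ we have summability iff $\cos\gamma>0$. Rational profiles are
covered completely. If such a profile is not $O(x)$ at infinity, every direction
is singular. Otherwise the singular directions are exactly $3\arg p$, where $p$
runs over the poles with nontrivial monodromy. For \L ysik's profile they are
$\pm\pi/2$.

Our last statement identifies the sum for a class of real profiles.

\begin{theorem}\label{true}
Let $q$ be a real Schwartz function on $\mathbb{R}$ which, for some
$\varepsilon>0$, continues holomorphically to
\[
V_{0}(\varepsilon)\cup\{|\arg x-\pi|<\pi/3+\varepsilon\}
\]
and is $O(x^{-2})$ at infinity there. Then $\hat{u}$ is summable in the
direction $0$. For small real $x$ and small $t>0$ its sum equals the Schwartz
solution of (\ref{KdV}).
\end{theorem}

This applies, for instance, to $q=a\operatorname{sech}^{2}(x+b)$ with any real
$a$ and $b<\pi/(2\sqrt{3})$.

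Let us describe the method. We realize the formal Weyl function by a smooth
function of $k$ whose $\db$-derivative is exponentially small. A ray is regular
iff this derivative can be made $O(e^{-c|k|^{3}})$ in a sector wider than a
half-plane. In the three such sectors the $\db$-derivative then beats the cubic
exponential of the KdV flow, and the transitions between them can be placed
where that exponential decays. A linear $\db$-problem now produces the solution.
Conversely, the time part of the Lax pair turns a sectorial solution into a Weyl
function of this kind. The least expected step is the necessity of linear growth
in Theorem \ref{explicit}. It comes from a subharmonicity estimate for the
transfer matrix.

Several tools are borrowed. Pseudoanalytic extensions are due to Dyn'kin
\cite{Dyn}, and were combined with the cubic KdV phase by Grudsky-Rybkin
\cite{GR}. Functions defined up to exponentially small errors are the
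quasi-functions of Malgrange-Ramis \cite{MR}. The $\db$-dressing argument goes
back to Zakharov-Manakov \cite{ZM} and Beals-Coifman \cite{BC}. Building the
wave function from the Weyl function and even entire functions is in the spirit
of Segal-Wilson \cite{SW} and Kotani \cite{Kot}. In the convergent case,
meromorphic continuation in $x$ was proved in \cite{Dom}.

After fixing notation in Section \ref{notation}, we restate regularity of a ray
in terms of the Weyl function in Section \ref{Weyl} and study the
$\db$-problem in Section \ref{dbar}. Theorems \ref{MainThm}, \ref{explicit} and
\ref{true} are proved in Sections \ref{main}, \ref{poles} and \ref{sum}
respectively. Section \ref{conclusions} contains closing remarks.

\section{Notations\label{notation}}

We write $D_{r}=\{|x|<r\}$ and
\[
\Sigma_{d}(\varepsilon)=\{k:|\arg k+d|\leq\pi/2+\varepsilon\}.
\]
The letters $C,c$ denote positive constants which may change from line to line.
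A prime stands for $\partial_{x}$. For a function of $k$ we set
$f^{\ast}(k)=f(-k)$ and $\db f=\partial f/\partial\overline{k}$. The space of
bounded continuous functions of $k\in\mathbb{C}$ is denoted by $C_{b}$. The
Cauchy transform
\[
(\mathcal{C}g)(k)=\frac{1}{\pi}\iint\frac{g(\zeta)}{k-\zeta}\,dS(\zeta),
\]
where $dS$ is the area measure, satisfies $\db\mathcal{C}g=g$ and
$\|\mathcal{C}g\|_{\infty}\leq C(\|g\|_{1}+\|g\|_{\infty})$. If
$|g|\leq Ce^{-c|k|}$ then $\mathcal{C}g$ is continuous and
\begin{equation}
\mathcal{C}g\sim\sum_{n\geq0}k^{-n-1}\frac{1}{\pi}\iint\zeta^{n}g\,dS,\qquad
k\rightarrow\infty. \label{moments}
\end{equation}

For $|\omega|=1$ the substitution
$u\rightarrow\omega^{2}u(\omega x,\omega^{3}t)$ preserves the equation and
replaces $A(\alpha)$ by $\omega^{2}A(\omega\alpha)$. We may therefore assume
that $\gamma=0$ or, when only one ray is involved, that $d=0$.

\section{The formal Weyl function and its models\label{Weyl}}

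We begin with standard Gevrey estimates. The first one is in \cite{Lys04}, but
we need its uniformity.

\begin{lemma}\label{Gevrey}
If $|q|\leq M$ in $D_{r}$, $r\leq1$, then $|u_{n}|\leq C^{n+1}n!^{2}$ and
$|a_{n}|\leq C^{n+1}n!$ in $D_{r/2}$, where $C$ depends only on $M$ and $r$.
\end{lemma}

\begin{proof}
The Nagumo norms $\|f\|_{(p)}=\sup_{D_{r}}(r-|x|)^{p}|f(x)|$ decrease in $p$ and
satisfy
\[
\|fg\|_{(p+s)}\leq\|f\|_{(p)}\|g\|_{(s)},\qquad
\|f^{\prime}\|_{(p+1)}\leq e(p+1)\|f\|_{(p)}.
\]
For $U_{n}=\|u_{n}\|_{(3n)}$ and $B_{n}=\|a_{n}\|_{(n)}$, the recursions
(\ref{formal}) and (\ref{an}) give
\begin{align*}
U_{n+1}&\leq27e^{3}(n+1)^{2}U_{n}+9e\sum_{i+j=n}U_{i}U_{j},\\
B_{n+1}&\leq e(n+1)B_{n}+\sum_{i+j=n-1}B_{i}B_{j}.
\end{align*}
By induction $U_{n}\leq MC^{n}n!^{2}$ and $B_{n}\leq MC^{n}n!$.
\end{proof}

\begin{proposition}\label{bounded}
The series $\hat{u}$ is summable in the direction $\gamma$ iff the KdV equation
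has a bounded holomorphic solution on a set of the form (\ref{domain}) which
tends to $q$ uniformly as $t\rightarrow0$.
\end{proposition}

\begin{proof}
The sum is such a solution. Indeed, summable series form a differential algebra
on which summation is a homomorphism \cite{Bal}. Conversely, if $u$ is such a
solution then $\partial_{t}^{n}u/n!$ obeys the recursion (\ref{formal}) with $q$
replaced by $u(\cdot,t)$. On a smaller disc it is therefore bounded by
$C^{n+1}n!^{2}$ and tends to $u_{n}$ as $t\rightarrow0$. Taylor's formula on the
segment $[0,t]$ gives the required remainder estimate.
\end{proof}

If $y$ solves (\ref{Schr}) then $\nu=-k-y^{\prime}/y$ solves the Riccati
equation
\begin{equation}
\mathcal{E}[\nu]:=\nu^{\prime}-2k\nu-\nu^{2}+q=0. \label{Ric}
\end{equation}
By (\ref{an}), the only formal solution of (\ref{Ric}) in negative powers of $k$
is $\sum a_{n}(2k)^{-n-1}$. Since $a_{n}-q^{(n)}$ is a polynomial in lower
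derivatives of $q$, the numbers $a_{n}(0)$ determine $q$. The recursion
(\ref{an}) is also equivalent to Simon's equation \cite{Sim}
\begin{equation}
\partial_{x}A=\partial_{\alpha}A+\int_{0}^{\alpha}A(x,s)A(x,\alpha-s)\,ds,
\qquad A(x,0)=q(x). \label{Simon}
\end{equation}
Fix $r_{0}$ such that $A(x,\alpha)$ is holomorphic near the set
$|x|,|\alpha|\leq r_{0}$, and put
\[
\mu_{\circ}(x,k)=\int_{0}^{r_{0}\overline{k}/|k|}A(x,\alpha)e^{-2k\alpha}d\alpha.
\]
As $k\rightarrow\infty$ in any direction, uniformly in $|x|\leq r_{0}$,
\begin{equation}
\mu_{\circ}\sim\sum a_{n}(2k)^{-n-1},\qquad
|\db\mu_{\circ}|+|\mathcal{E}[\mu_{\circ}]|=O(e^{-2r_{0}|k|}). \label{mu0}
\end{equation}
The expansion is Watson's lemma, and only the upper limit contributes to
$\db\mu_{\circ}$. To estimate $\mathcal{E}[\mu_{\circ}]$, use (\ref{Simon}) and
integrate by parts. What remains is the boundary term at the upper limit and the
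part of the double integral $\mu_{\circ}^{2}$ in which
$|\alpha_{1}+\alpha_{2}|>r_{0}$.

We will use two elementary facts about ordinary differential equations.

\begin{lemma}\label{stable}
Consider $dy/ds=p(s)y+f(s,y)$ on $[0,L]$, where $f$ is a polynomial in $y$ and
all coefficients are piecewise continuous. Suppose that
\[
\re p\geq\omega>0,\qquad|f(s,0)|\leq\omega\varrho/2,\qquad
|\partial_{y}f|\leq\omega/2\ \text{ for }|y|\leq\varrho.
\]
Then the solution with $y(L)=0$ exists on $[0,L]$ and $|y|\leq\varrho$. Every
solution $z$ of the equation linearized at $y$ satisfies
$|z(0)|\leq e^{-\omega L/2}|z(L)|$.
\end{lemma}

\begin{proof}
As long as $|y|\leq\varrho$ we have $|f|\leq\omega\varrho$, and so
$|y(s)|\leq\omega\varrho\int_{s}^{L}e^{-\omega(\sigma-s)}d\sigma<\varrho$. The
coefficient of the linearized equation has real part at least $\omega/2$.
\end{proof}

In particular, the lemma applies to (\ref{Ric}) with $\omega=2c_{0}|k|$ and
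$\varrho=c_{0}|k|/2$ along any broken line $x(s)$, parametrized by arc length,
on which
\begin{equation}
\re\Big(k\frac{dx}{ds}\Big)\geq c_{0}|k|,\qquad
|q|\leq\frac{c_{0}^{2}|k|^{2}}{2}. \label{progressive}
\end{equation}

\begin{lemma}\label{compare}
Fix $c_{0}>0$ and $0<r\leq r_{0}$. Suppose that for large $k$ a function $\nu$
is given on a segment $[0,x_{1}]$ with $|x_{1}|=r$ and
$\re(kx_{1})\geq c_{0}r|k|$, and that $|\nu|\leq c_{0}|k|/2$ and
$\mathcal{E}[\nu]=O(e^{-c|k|})$ there. Then
$\nu(0)-\mu_{\circ}(0,k)=O(e^{-c^{\prime}|k|})$ for some $c^{\prime}>0$.
\end{lemma}

\begin{proof}
By (\ref{mu0}), $z=\nu-\mu_{\circ}$ satisfies
$z^{\prime}=(2k+\nu+\mu_{\circ})z+O(e^{-c|k|})$. With respect to arc length the
coefficient has real part at least $c_{0}|k|$. Since $z(x_{1})=O(k)$,
integrating from $x_{1}$ to $0$ gives the claim.
\end{proof}

We now come to the central notion. Let $\Sigma$ be a closed sector or the whole
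plane. A smooth function $\mu$, defined for large $k\in\Sigma$, is a
\emph{model} on $\Sigma$ if
\[
|\mu(k)-\mu_{\circ}(0,k)|+|\db\mu(k)|=O(e^{-c|k|}).
\]
A model is \emph{flat} on a sector if $\db\mu=O(e^{-c|k|^{3}})$ there. Any two
models are exponentially close, so gluing models by a smooth partition of unity
in $\arg k$ again gives a model. In particular, gluing with
$\mu_{\circ}(0,\cdot)$ extends a model from a slightly smaller sector to the
whole plane.

For small $\varepsilon>0$ we put
\begin{equation}
c_{0}=\cos\big((1-\varepsilon)(\pi/2+\varepsilon)\big)>0. \label{c0}
\end{equation}

\begin{proposition}[Regular rays and flat models]\label{flat}
The ray $d$ is regular iff there is a flat model on $\Sigma_{d}(\varepsilon)$
for some $\varepsilon>0$.
\end{proposition}

\begin{proof}
Let $d=0$ be regular. Take small $\varepsilon,\delta>0$, and for
$k\in\Sigma_{0}(\varepsilon)$ set
\begin{equation}
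x_{1}(k)=\delta|k|^{2}e^{-i\varepsilon\phi},\qquad\phi=\arg k. \label{x1}
\end{equation}
Put $\mu(k)=\int_{0}^{x_{1}(k)}A(\alpha)e^{-2k\alpha}d\alpha$. On the segment
$[0,x_{1}]$ we have $\re(k\alpha)\geq c_{0}|k||\alpha|$ and
$|\alpha|^{3/2}\leq\delta^{1/2}|k||\alpha|$. For small $\delta$ the integrand is
therefore $O(e^{-c_{0}|k||\alpha|})$, and $\db\mu=O(e^{-c|k|^{3}})$. The
difference $\mu-\mu_{\circ}(0,\cdot)$ is the integral over the arc from
$r_{0}e^{-i\phi}$ to $r_{0}e^{-i\varepsilon\phi}$ followed by the segment to
$x_{1}$. It is $O(e^{-c|k|})$.

Conversely, let $\mu$ be a model on the whole plane which is flat on
$\Sigma_{0}(\varepsilon)$. Cut it off near $k=0$, so that it is smooth on
$\mathbb{C}$. By Liouville's theorem $\mu=\mathcal{C}\db\mu$. Comparing
(\ref{moments}) with (\ref{mu0}) we obtain, for small $\alpha$,
\begin{equation}
A(\alpha)=\frac{2}{\pi}\iint e^{2k\alpha}\,\db\mu(k)\,dS(k). \label{Aint}
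\end{equation}
If $|\arg\alpha|<\varepsilon$ then $|e^{2k\alpha}|\leq1$ outside
$\Sigma_{0}(\varepsilon)$, while inside it the integrand is
$O(\exp(2|k||\alpha|-c|k|^{3}))$. Hence (\ref{Aint}) continues $A$ to this
sector with the bound $C\exp(C|\alpha|^{3/2})$.
\end{proof}

\section{The $\overline{\partial}$-problem\label{dbar}}

In this section $\mu$ is a model on the whole plane. Fix a smooth function
$\eta$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, take a large $R$, and
put
\[
m(k)=-k-\eta(|k|/R)\mu(k),\qquad w=\frac{\db m}{m-m^{\ast}}.
\]
Since $\mu=O(1/k)$, we have $|m-m^{\ast}|\geq|k|$. The function $w$ vanishes for
$|k|\leq R$ and, with constants independent of $R$,
\begin{equation}
|w|\leq CR^{-3}\ \ (R\leq|k|\leq2R),\qquad
|w|\leq C|\db\mu|\leq Ce^{-c|k|}\ \ (|k|\geq2R). \label{w}
\end{equation}
We study continuous solutions of
\begin{equation}
\db\psi=w(\psi-\psi^{\ast}),\qquad k\in\mathbb{C}. \label{psi}
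\end{equation}

\begin{lemma}\label{module}
The solutions of (\ref{psi}) are exactly the functions $\psi=F_{1}+F_{2}m$,
where $F_{1},F_{2}$ are even entire functions of $k$.
\end{lemma}

\begin{proof}
Such functions clearly solve (\ref{psi}). Conversely, given a solution, put
$F_{2}=(\psi-\psi^{\ast})/(m-m^{\ast})$ and $F_{1}=\psi-F_{2}m$. These functions
are even. They are holomorphic for $|k|<R$, where $w=0$ and $m=-k$. Equation
(\ref{psi}) says that $\db F_{1}+m\db F_{2}=0$. Replacing $k$ by $-k$ gives
$\db F_{1}+m^{\ast}\db F_{2}=0$. Hence $\db F_{1}=\db F_{2}=0$.
\end{proof}

Set $\theta=kx+4k^{3}t$. Then $\psi=e^{-\theta}\chi$ solves (\ref{psi}) iff
$\db\chi=w(\chi-e^{2\theta}\chi^{\ast})$. Accordingly we introduce the operator
\[
\mathbb{K}(x,t)f=\mathcal{C}\big[w(f-e^{2\theta}f^{\ast})\big],\qquad f\in C_{b}.
\]
Let $V$ be an open neighborhood of $x=0$, and let $S$ be either $\{0\}$ or a
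bounded open sector together with its vertex $0$. We call $V\times S$
\emph{admissible} if, locally uniformly on this set,
\[
|we^{2\theta}|\leq Ce^{-c|k|}.
\]
On an admissible set $\mathbb{K}$ is norm continuous, holomorphic in $x$, and
holomorphic in $t\neq0$. It is compact, since the image of the unit ball is
equicontinuous and uniformly $O(1/k)$. By (\ref{w}),
$\|\mathbb{K}(0,0)\|=O(1/R)$, and we always take $R$ so large that this norm is
less than $1$.

Wherever $I-\mathbb{K}$ is invertible, put $\chi=(I-\mathbb{K})^{-1}1$. By
(\ref{moments}),
\[
\chi\sim1+\chi_{1}k^{-1}+\chi_{2}k^{-2}+\dots,\qquad k\rightarrow\infty,
\]
and by Cauchy's formula this expansion can be differentiated in $x$ and in
$t\neq0$.

\begin{proposition}\label{dressing}
Let $\psi=e^{-\theta}\chi$ and $u=-2\chi_{1}^{\prime}$. Then
\begin{equation}
\psi^{\prime\prime}=(u+k^{2})\psi. \label{Lax1}
\end{equation}
For $t\neq0$ the function $u$ solves the KdV equation, and
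\begin{equation}
\partial_{t}\psi=(4k^{2}-2u)\psi^{\prime}+u^{\prime}\psi. \label{Lax2}
\end{equation}
Moreover, $\psi=1$ and $\psi^{\prime}=m$ at $x=t=0$, and $u(x,0)=q(x)$ near
$x=0$.
\end{proposition}

\begin{proof}
We use the following uniqueness principle. If $\varphi$ solves (\ref{psi}) and
$f=e^{\theta}\varphi\rightarrow0$ as $k\rightarrow\infty$, then
$f=\mathbb{K}f$ by Liouville's theorem, and so $\varphi=0$.

Solutions of (\ref{psi}) remain solutions after multiplication by $k^{2}$ and
after differentiation in $x$ or $t$. We have
\[
e^{\theta}\big(\psi^{\prime\prime}-(u+k^{2})\psi\big)
=\chi^{\prime\prime}-2k\chi^{\prime}-u\chi\rightarrow-2\chi_{1}^{\prime}-u=0,
\]
which proves (\ref{Lax1}). Using this identity, we find
\[
e^{\theta}\big(\partial_{t}\psi-(4k^{2}-2u)\psi^{\prime}-u^{\prime}\psi\big)
=\partial_{t}\chi-2k\chi^{\prime\prime}+2u\chi^{\prime}-u^{\prime}\chi.
\]
The right hand side tends to $-2\chi_{1}^{\prime\prime}-u^{\prime}=0$, which
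proves (\ref{Lax2}). The coefficients of $k^{-1}$ in the two identities are
\[
\chi_{1}^{\prime\prime}-2\chi_{2}^{\prime}-u\chi_{1}=0,\qquad
\partial_{t}\chi_{1}-2\chi_{2}^{\prime\prime}+2u\chi_{1}^{\prime}
-u^{\prime}\chi_{1}=0.
\]
Eliminating $\chi_{2}$ gives
$\partial_{t}\chi_{1}=\chi_{1}^{\prime\prime\prime}-3u\chi_{1}^{\prime}$.
Applying $-2\partial_{x}$, we get the KdV equation.

At $x=t=0$ the functions $1$ and $m$ solve (\ref{psi}). The uniqueness principle
gives first $\psi=1$ and then $\psi^{\prime}=m$. By (\ref{Lax1}), the expansion
of $-\chi^{\prime}/\chi$ at $t=0$ is the formal solution of (\ref{Ric}) with
$u(\cdot,0)$ in place of $q$. At $x=0$ it coincides with the expansion of $\mu$.
Thus $u(\cdot,0)$ and $q$ have the same numbers $a_{n}(0)$, and so they
coincide.
\end{proof}

Let $y_{1},y_{2}$ be the solutions of (\ref{Schr}) with
$y_{1}=y_{2}^{\prime}=1$ and $y_{1}^{\prime}=y_{2}=0$ at $x=0$. They are even
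and entire in $k$. By Proposition \ref{dressing},
\begin{equation}
\psi(x,0,k)=y_{1}(x,k)+m(k)y_{2}(x,k). \label{psi0}
\end{equation}

\begin{proposition}\label{mero}
If the ray $d$ is regular then $q$ continues near it to a monodromy-free
meromorphic function.
\end{proposition}

\begin{proof}
Let $d=0$. Choose a model on the whole plane which is flat on
$\Sigma_{0}(\varepsilon)$, with $\varepsilon$ small. The set
$V_{0}(\varepsilon)\times\{0\}$ is admissible, because $\re kx\leq0$ when
$|\arg x|<\varepsilon$ and $k\notin\Sigma_{0}(\varepsilon)$. By the analytic
Fredholm theorem, $\chi$ is a meromorphic $C_{b}$-valued function on
$V_{0}(\varepsilon)$. Hence $q=-2\chi_{1}^{\prime}$ is meromorphic there. By
(\ref{psi0}) so are $y_{2}=(\psi-\psi^{\ast})/(m-m^{\ast})$ and
$y_{1}=\psi-my_{2}$ for every $k\neq0$. The positions of their poles, and a
bound for the orders, do not depend on $k$. The case $k=0$ thus follows from
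Cauchy's formula in $k$.
\end{proof}

\section{Proof of the Main Theorem\label{main}}

Let $\gamma=0$, so that the rays are $2\pi j/3$, $j\in\mathbb{Z}/3\mathbb{Z}$.
The last assertion of the theorem follows from the first one and Proposition
\ref{mero}.

\subsection*{Sufficiency}

By Proposition \ref{flat}, for a small $\varepsilon>0$ there are flat models
$\mu^{(j)}$ on the sectors $|\arg k-2\pi j/3|\leq\pi/2+3\varepsilon$. For
$|\beta|\leq\pi/6+2\varepsilon$ consider the union of three narrow sectors
\[
B_{\beta}=\bigcup_{j}\big\{|\arg k-\beta-(2j+1)\pi/3|\leq\varepsilon\big\}.
\]
Define a model $\mu_{\beta}$ on the whole plane as follows. It equals
$\mu^{(j)}$ for $|\arg k-\beta-2\pi j/3|\leq\pi/3-\varepsilon$. In $B_{\beta}$
the neighboring pieces are glued by a fixed angular partition of unity, rotated
by $\beta$. The restriction on $\beta$ ensures that each $\mu^{(j)}$ is used
only where it is defined. The model $\mu_{\beta}$ is flat outside $B_{\beta}$,
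and all constants are uniform in $\beta$. Put
\[
S_{\beta}=\{0<|t|<r,\ |\arg t+3\beta|<\pi/2-3\varepsilon\}.
\]
The key observation is that
\begin{equation}
\re(k^{3}t)\leq0\qquad\text{for }k\in B_{\beta},\ t\in S_{\beta}. \label{sign}
\end{equation}

Let $|x|<r$ and $t\in S_{\beta}\cup\{0\}$, with $r$ small. For $|k|\geq2R$ we
have $|we^{2\theta}|\leq Ce^{-c|k|}$ with constants independent of $R$. In
$B_{\beta}$ this follows from (\ref{sign}), and outside $B_{\beta}$ from
flatness. We first take $R$ large, and then decrease $r$ so that
$|e^{2\theta}|\leq2$ for $|k|\leq2R$. By (\ref{w}) we then have
$\|\mathbb{K}\|\leq1/2$, for all $\beta$ at once. Proposition \ref{dressing}
provides holomorphic solutions $u_{\beta}$ of the KdV equation on
$D_{r/2}\times S_{\beta}$. They are uniformly bounded and tend to $q$ uniformly
as $t\rightarrow0$.

We claim that these solutions agree. Let $t\in S_{\beta}\cap S_{\beta^{\prime}}$.
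Then $t\in S_{\sigma}$ for every $\sigma$ between $\beta$ and $\beta^{\prime}$.
The difference $m_{\beta^{\prime}}-m_{\beta}$ is $O(e^{-c|k|})$ and is supported
in the union of the corresponding sets $B_{\sigma}$, where
$\re(k^{3}t)\leq0$. By Lemma \ref{module}, $\psi_{\beta}=F_{1}+F_{2}m_{\beta}$.
The function $\widetilde{\psi}=F_{1}+F_{2}m_{\beta^{\prime}}$ solves (\ref{psi})
for the model $\mu_{\beta^{\prime}}$, and for small $r$
\[
e^{\theta}\widetilde{\psi}-\chi_{\beta}
=\frac{m_{\beta^{\prime}}-m_{\beta}}{m_{\beta}-m_{\beta}^{\ast}}
\big(\chi_{\beta}-e^{2\theta}\chi_{\beta}^{\ast}\big)=O(e^{-c|k|}).
\]
By uniqueness $e^{\theta}\widetilde{\psi}=\chi_{\beta^{\prime}}$. So
$\chi_{\beta}$ and $\chi_{\beta^{\prime}}$ have the same expansion, and
$u_{\beta}=u_{\beta^{\prime}}$.

The sectors $S_{\beta}$ cover $\{0<|t|<r,\ |\arg t|<\pi+3\varepsilon\}$.
Finitely many of them cover a slightly narrower sector, still of opening greater
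than $2\pi$. By Proposition \ref{bounded}, $\hat{u}$ is summable.

\subsection*{Necessity}

Let $u$ be the sum. We may assume that $u,u^{\prime},u^{\prime\prime}$ are
bounded for $|x|<2r$, $|t|<2r$, $|\arg t|<\pi+\varepsilon_{0}$, where
$r\leq r_{0}$. Fix $d=2\pi j/3$ and choose $\varepsilon>0$ so small that
$(2+\varepsilon)(\pi/2+\varepsilon)<\pi+\varepsilon_{0}$. For
$k\in\Sigma_{d}(\varepsilon)$ put
\[
\phi=\arg k+d,\qquad\tau(k)=re^{-i(2+\varepsilon)\phi}.
\]
The point $\tau$ lies in our sector. Since
$k^{3}\tau=r|k|^{3}e^{i(1-\varepsilon)\phi}$, we have
$\re(k^{3}\tau)\geq c_{0}r|k|^{3}$ with $c_{0}$ from (\ref{c0}).

The Riccati form of (\ref{Lax2}) is $\partial_{t}\nu=\Phi(\nu)$, where
\[
\Phi(\nu)=(4k^{2}-2u)(2k\nu+\nu^{2}-u)-2u^{\prime}(k+\nu)-u^{\prime\prime}.
\]
For each $x$ we solve this equation on the segment $[0,\tau]$ with $\nu=0$ at
$t=\tau$. For $|\nu|\leq1$, both $\Phi-8k^{3}\nu$ and its derivative in $\nu$
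are $O(k^{2})$. For large $k$, Lemma \ref{stable} thus applies with
$\omega=8c_{0}|k|^{3}$ and $\varrho=1$. We conclude that $|\nu|\leq1$, and that
solutions of
\begin{equation}
\partial_{t}z=\Phi_{\nu}z \label{lin}
\end{equation}
are smaller at $t=0$ than at $t=\tau$ by a factor $e^{-c|k|^{3}}$.

We apply this to two solutions of (\ref{lin}). The first is
$E=\nu^{\prime}-2k\nu-\nu^{2}+u$. Indeed, direct differentiation gives
\[
\partial_{t}E=\Phi_{\nu}E+\partial_{t}u-u^{\prime\prime\prime}+6uu^{\prime}
=\Phi_{\nu}E.
\]
At $t=\tau$ the function $\nu$ vanishes identically in $x$, so $E=u=O(1)$ there.
Hence $\mathcal{E}[\nu|_{t=0}]=O(e^{-c|k|^{3}})$. Lemma \ref{compare}, applied
on $[0,r\overline{k}/|k|]$, shows that
\[
\mu(k):=\nu|_{x=t=0}=\mu_{\circ}(0,k)+O(e^{-c|k|}).
\]

Next, regard $k$ and $\tau$ for a moment as independent variables. The
substitution $t=s\tau$, $0\leq s\leq1$, shows that $\nu|_{t=0}$ is holomorphic
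in both. The derivative $\partial_{\tau}\nu$ is our second solution of
(\ref{lin}), and it equals $-\Phi(0)=O(k^{2})$ at $t=\tau$. Therefore
\[
\db\mu=\partial_{\tau}\nu|_{x=t=0}\cdot\db\tau=O(e^{-c|k|^{3}}).
\]
So $\mu$ is a flat model on $\Sigma_{d}(\varepsilon)$, and the ray $d$ is
regular by Proposition \ref{flat}. This completes the proof of Theorem
\ref{MainThm}.

\section{Profiles with finitely many poles\label{poles}}

In view of Theorem \ref{MainThm}, Theorem \ref{explicit} follows from a
statement about a single ray.

\begin{proposition}\label{ray}
Let $q$ be meromorphic, with finitely many poles, near the ray $d$. This ray is
regular iff near it $q$ is monodromy-free and $q(x)=O(x)$ at infinity.
\end{proposition}

We take $d=0$. After narrowing the sector we may assume that all poles lie in an
interval $(0,L)$.

\subsection*{Sufficiency}

Take small $\varepsilon,\delta>0$, and let $c_{0}$, $\phi$ and $x_{1}(k)$ be
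given by (\ref{c0}) and (\ref{x1}). For large $k\in\Sigma_{0}(\varepsilon)$ let
$y$ be the solution of (\ref{Schr}) with $y(x_{1})=1$ and
$y^{\prime}(x_{1})=-k$. Since $q$ is monodromy-free, $y$ is single valued, and
we may compute it at $0$ along any path avoiding the poles.

Use the segment $[0,x_{1}]$ if $|\phi|\geq\pi/4$, and the broken line through
$2Le^{i\varepsilon}$ if $|\phi|<\pi/4$. These paths stay at a fixed distance
from the poles, so $|q|\leq C+C\delta|k|^{2}$ on them. Thus (\ref{progressive})
holds if $\delta$ is small and $k$ is large. By Lemma \ref{stable},
$\nu=-k-y^{\prime}/y$ satisfies $|\nu|\leq c_{0}|k|/2$ on the path. In
particular $\mu(k):=\nu(0)$ is finite. It is smooth in $k$, since $\nu(0)$ is
holomorphic in $(k,x_{1})$. Lemma \ref{compare}, applied to the initial part of
the path, gives $\mu-\mu_{\circ}(0,\cdot)=O(e^{-c|k|})$.

The derivative $\partial\nu/\partial x_{1}$ solves the linearized equation and
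equals $q(x_{1})$ at $x_{1}$. The path has length at least $\delta|k|^{2}$, so
Lemma \ref{stable} yields $\db\mu=O(e^{-c|k|^{3}})$. By Proposition \ref{flat}
the ray is regular.

\subsection*{Necessity}

Let the ray be regular. By Proposition \ref{mero}, $q$ is monodromy-free. We
keep the notation of the proof of that proposition, with $t=0$. Fix
$x_{0}>\max(1,L)$. Then $q$ is holomorphic on the sector
\[
Z=\{x_{0}+z:|\arg z|\leq\varepsilon/2\}\cup\{x_{0}\}.
\]
By (\ref{psi0}), $\chi(x,k)$ is holomorphic in $x\in Z$ for every $k$. So the
$C_{b}$-valued meromorphic function $\chi$ has no poles in $Z$, and
$\chi\rightarrow1$, $\chi^{\prime}\rightarrow0$ as $k\rightarrow\infty$ for
every $x\in Z$. Consider the transfer matrix
\[
T(x,k)=\begin{pmatrix}y_{1}&y_{2}\\ y_{1}^{\prime}&y_{2}^{\prime}\end{pmatrix},
\qquad\det T=1.
\]
If $|q|\leq\lambda^{2}|x|$ on $[x_{0},x]$, the trivial estimate of
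$\log\|T(x,0)\|$ is linear in $\lambda$. The point of the next lemma is that
regularity of the ray makes it logarithmic.

\begin{lemma}\label{transfer}
Let $x\in Z\setminus\{x_{0}\}$ and $\lambda\geq1$, and suppose that
$|q|\leq\lambda^{2}|x|$ on the segment $[x_{0},x]$. Then
\[
\log\|T(x,0)\|\leq C|x|^{3/2}\log2\lambda,
\]
where $C$ is independent of $x$ and $\lambda$.
\end{lemma}

\begin{proof}
For $|k|\geq1$ put
\begin{equation}
M(x,k)=\begin{pmatrix}1&0\\0&1/k\end{pmatrix}T(x,k)
\begin{pmatrix}1&1\\m&m^{\ast}\end{pmatrix}
\begin{pmatrix}e^{kx}&0\\0&e^{-kx}\end{pmatrix}. \label{M}
\end{equation}
The first column of $M$ is $(\chi,\chi^{\prime}/k-\chi)^{T}$ and the second is
$(\chi^{\ast},(\chi^{\ast})^{\prime}/k+\chi^{\ast})^{T}$. So $M$ is bounded in
$k$ for each $x$. By (\ref{psi}),
\[
\db M=MW,\qquad
W=\begin{pmatrix}w&w^{\ast}e^{-2kx}\\-we^{2kx}&-w^{\ast}\end{pmatrix}.
\]

Let $\rho=C_{1}|x|^{1/2}$, where $C_{1}$ is a large constant. For $|k|\geq\rho$
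we have $\|W\|\leq Ce^{-c|k|}$ uniformly in $x$. Indeed, $|e^{2kx}|\leq1$
outside $\Sigma_{0}(\varepsilon)$, and inside it flatness applies. If $C_{1}$ is
large enough, the equation
$G=I+\mathcal{C}[GW\mathbf{1}_{\{|k|>\rho\}}]$ therefore has a continuous
solution with $\|G-I\|\leq1/2$. The matrix $MG^{-1}$ is holomorphic and bounded
for $|k|>\rho$. Hence
\[
h=\log\|MG^{-1}\|=\log\|M\|+O(1)
\]
is subharmonic there, including the point $\infty$. Let $H(s)$ be the maximum of
$h$ on $|k|=s$.

We need two estimates on $h$. First, by (\ref{M}),
$h=\log\|T\|+O(|x|^{3/2})$ for $\rho\leq|k|\leq9\rho$. Since $T$ is entire in
$k$, the maximum principle gives
\begin{equation}
\log\|T(x,0)\|\leq H(\rho)+C|x|^{3/2},\qquad
H(\rho)\leq H(9\rho)+C|x|^{3/2}. \label{doubling}
\end{equation}

Second, let $k$ lie on the line $\re k(x-x_{0})=0$. The vector
$(y,y^{\prime}/k)^{T}$ satisfies a linear system with the matrix
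\[
k\begin{pmatrix}0&1\\1&0\end{pmatrix}
+\frac{q}{k}\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Along $[x_{0},x]$ the first term generates a unitary evolution, and
$|e^{\pm k(x-x_{0})}|=1$. As $M(x_{0},\cdot)$ is bounded, Gronwall's inequality
gives $h\leq C+\lambda^{2}|x|^{2}/|k|$. Put $K=9\lambda^{2}\rho$, and let
$\Gamma$ be the part of the line where $|k|\geq K$, including $\infty$. Then
\[
h\leq H_{0}:=C|x|^{3/2}\qquad\text{on }\Gamma.
\]

If $H(\rho)\leq H_{0}$, we are done by (\ref{doubling}). Otherwise let $g$ be
the Green function of the complement of $\Gamma$ with pole at $0$. Explicitly,
$g=\log|J|$, where $(J+1/J)/2=k_{1}/k$, $|J|\geq1$, and $k_{1}$ is an endpoint
of $\Gamma$. It follows that
\[
\log(K/|k|)\leq g(k)\leq\log(3K/|k|),\qquad|k|\leq K.
\]
By the maximum principle,
\[
h\leq H_{0}+(H(\rho)-H_{0})\frac{g}{\log(K/\rho)},\qquad|k|\geq\rho.
\]
On $|k|=9\rho$ we have $g\leq\log(K/\rho)-\log3$, and so
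\[
H(9\rho)\leq H(\rho)-(H(\rho)-H_{0})\frac{\log3}{\log(9\lambda^{2})}.
\]
Together with (\ref{doubling}) this gives
$H(\rho)\leq C|x|^{3/2}\log2\lambda$, and the lemma follows.
\end{proof}

We now show that a large value of $q$ would force $T$ to grow faster than Lemma
\ref{transfer} permits. Fix $X\geq1$. For $0\leq s\leq1$ let
\[
\Omega_{s}=\{x_{0}+z:|z|\leq(1+s)X,\ |\arg z|\leq(1+s)\varepsilon/4\}
\cup\{x_{0}\},
\]
and let
\[
\lambda(s)=\max\Big(1,\max_{\Omega_{s}}|q(x)/x|^{1/2}\Big).
\]
Choose $s$ maximizing $(1-s)^{2}\lambda(s)$, and put $\delta=(1-s)/2$ and
$\lambda=\lambda(s)$. Then
\[
\lambda(0)\leq4\delta^{2}\lambda,\qquad\lambda(s+\delta)\leq4\lambda.
\]
It is enough to bound $\delta^{2}\lambda$ independently of $X$. We may assume
that $\lambda>1$ and that $\lambda$ is attained at a point $p\in\Omega_{s}$ with
$|p-x_{0}|\geq x_{0}$, since otherwise $\lambda\leq C$.

Put $\kappa^{2}=q(p)$, so that $|\kappa|=\lambda|p|^{1/2}$. Since
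$|p-x_{0}|\geq|p|/2$, the disc $|x-p|\leq c\delta|p|$ lies in
$\Omega_{s+\delta}$ for a small $c$. On this disc $|q|\leq32|\kappa|^{2}$, and
Lemma \ref{transfer}, applied with $4\lambda$, gives
\begin{equation}
\log\|T(x,0)\|\leq C|p|^{3/2}\log2\lambda. \label{upper}
\end{equation}
By the Schwarz lemma, $|q-\kappa^{2}|\leq|\kappa|^{2}/2$ on the concentric disc
of radius $\ell=c\delta|p|/66$.

Let $y$ solve $y^{\prime\prime}=qy$ with $y(p)=1$ and $y^{\prime}(p)=-\kappa$,
and put $p_{1}=p-\ell\overline{\kappa}/|\kappa|$. On the segment from $p_{1}$ to
$p$, condition (\ref{progressive}) holds with $c_{0}=1$, with $\kappa$ in place
of $k$, and with $q-\kappa^{2}$ in place of $q$. Hence
$|y^{\prime}/y+\kappa|\leq|\kappa|/2$ there, and
$|y(p_{1})|\geq e^{|\kappa|\ell/2}$. On the other hand, since $\det T=1$,
\[
|y(p_{1})|\leq(1+|\kappa|)\,\|T(p_{1},0)\|\,\|T(p,0)\|.
\]
By (\ref{upper}), $\delta\lambda|p|^{3/2}\leq C|p|^{3/2}\log2\lambda$. Thus
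$\delta\lambda\leq C\lambda^{1/2}$, that is, $\delta^{2}\lambda\leq C$.

Letting $X\rightarrow\infty$, we obtain $|q(x)|\leq C|x|$ for
$|\arg(x-x_{0})|\leq\varepsilon/4$. This set contains all large $x$ with
$|\arg x|\leq\varepsilon/8$. Proposition \ref{ray} and Theorem \ref{explicit}
are proved.

\section{The sum and the true solution\label{sum}}

Here we prove Theorem \ref{true}. Let $U$ be the Schwartz solution of
(\ref{KdV}). We use standard facts about its Jost solutions $f_{\pm}(x,t,k)$
(see, e.g., \cite{Mar}). They are defined for $\pm\re k\geq0$ by
$e^{\theta}f_{\pm}\rightarrow1$ as $x\rightarrow\pm\infty$. They satisfy
(\ref{Lax1}) and (\ref{Lax2}) with $u=U$, and $e^{\theta}f_{\pm}=1+O(1/k)$ as
$k\rightarrow\infty$ in these half-planes. For large $k$ put
$m_{\pm}(k)=f_{\pm}^{\prime}(0,0,k)/f_{\pm}(0,0,k)$.

At $t=0$, the Volterra series for $f_{\pm}$ converges along any ray $d$ in the
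corresponding sector of holomorphy of $q$, provided that $\re(ke^{id})\geq0$. By
Cauchy's theorem its terms do not change when the ray is rotated. Hence, for
large $k$, the functions $m_{+}$ and $m_{-}$ continue holomorphically to
\[
|\arg k|\leq\pi/2+\varepsilon/2\qquad\text{and}\qquad
|\arg k-\pi|\leq5\pi/6+\varepsilon/2
\]
respectively. For each such $k$ the ray can be chosen with
$\re(ke^{id})\geq c|k|$, and $f_{\pm}^{\prime}/f_{\pm}=-k+O(1)$ on it. By Lemma
\ref{compare}, the functions $-k-m_{\pm}$ are flat models.

We can therefore run the construction of Section \ref{main} with
$\mu^{(0)}=-k-m_{+}$ and $\mu^{(\pm1)}=-k-m_{-}$, using
$\varepsilon^{\prime}=\varepsilon/6$ in place of $\varepsilon$. It shows that
$\hat{u}$ is summable. For $t>0$ the sum $u$ is given by the model with
$\beta=0$. For this model and large $k$,
\[
m=m_{+}\ \text{ if }|\arg k|\leq\pi/3-\varepsilon^{\prime},\qquad
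m=m_{-}\ \text{ if }|\arg k|\geq\pi/3+\varepsilon^{\prime}.
\]

Let $Y_{1},Y_{2}$ be the joint solutions of (\ref{Lax1}) and (\ref{Lax2}) with
$u=U$ which have the same initial values at $x=t=0$ as $y_{1},y_{2}$. They are
even and entire in $k$, and for $\pm\re k\geq0$
\[
\psi_{\pm}:=Y_{1}+m_{\pm}Y_{2}=\frac{f_{\pm}}{f_{\pm}(0,0,k)}
=e^{-\theta}\big(1+O(1/k)\big).
\]
Consequently, for large $k$ with $\re k\geq0$,
\[
Y_{2}=\frac{\psi_{+}(k)-\psi_{-}(-k)}{m_{+}(k)-m_{-}(-k)}
=O(|e^{\theta}|+|e^{-\theta}|).
\]
By Lemma \ref{module}, $\Psi=Y_{1}+mY_{2}$ solves (\ref{psi}). For large $k$ it
equals $\psi_{-}$ in the left half-plane and $\psi_{+}$ for
$|\arg k|\leq\pi/3-\varepsilon^{\prime}$. In the two remaining sectors
$\re k^{3}\leq0$. So for small real $x$ and small $t>0$ we have there
\[
e^{\theta}(\Psi-\psi_{+})=(m-m_{+})e^{\theta}Y_{2}
=O\big(e^{-c|k|}(1+e^{2|k||x|})\big)\rightarrow0.
\]
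Thus $e^{\theta}\Psi\rightarrow1$ in all directions, and by uniqueness $\Psi$ is
the function $\psi$ of Proposition \ref{dressing}. It satisfies (\ref{Lax1})
with both $u$ and $U$, whence $u=U$.

\section{Conclusions\label{conclusions}}

Theorem \ref{MainThm} splits the summability problem into three independent
conditions, each involving $q$ near one ray only. The behavior of $q$ between
the rays is irrelevant. In particular, a singular direction can be detected from
a single point on a ray: any singularity of $q$ other than a monodromy-free pole
produces one.

By Theorem \ref{explicit}, smoothness and decay on the real line do not imply
summability. The Gaussian profile has a global Schwartz solution, and yet its
series is summable in no direction. The cutoff at linear growth has a simple
explanation. The profile $q=ax$ has the solution $ax/(1+6at)$, whose lifespan in
complex time shrinks to zero as the slope increases.

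We have not treated two natural questions. The first is to express regularity of
a ray directly in terms of $q$ when infinitely many poles are present. The
second is to compute the jump of the sum across a singular direction. We also
expect analogous criteria for the higher KdV flows, with $2n+1$ rays for the
flow of order $2n+1$, but this is not proved here.

\end{document}
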